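\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bbZ{{\mathbb Z}}

\title{Discrete-time TASEP with holdback:\\ the typical flux at every vanishing perturbation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In TASEP with holdback, $\rho n$ particles travel around a ring of $n$ sites in discrete time. An isolated particle always advances, the front particle of a cluster advances with probability $p$, and all other particles wait. The system is perturbed by relocating, on average, $\kappa$ random particles per step. Shneer and Stolyar proved that above the density $h=p/(1+p)$ the steady-state flux tends to $p(1-\rho)$, provided that $\kappa=\lambda/n$ and perturbations are suspended while a cluster exists. They conjectured the same limit without the suspension, for all subexponential rates, and for a related zero-range model.

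We find the flux for every $\kappa=o(n)$ and every density, and thereby settle these conjectures. For $\rho\le h$ it is $\rho+o(1)$. For $\rho>h$ it is
$$
\frac{\rho+s_n\,p(1-\rho)}{1+s_n}+o(1),\qquad s_n=\beta\kappa L_n,
$$
where $\beta$ is an explicit nucleation probability and $L_n$ is an explicit, exponentially large cluster lifetime ($s_n=\infty$ if $\rho>1/2$). In particular, for $h<\rho<1/2$ the flux tends to $p(1-\rho)$ if and only if $\kappa L_n\to\infty$.
\end{abstract}

\section{Introduction}

\subsection{The model and earlier work}

Place $N=\rho n$ particles on a ring of $n$ sites, at most one per site. The other $M=n-N$ sites are \emph{holes}, and ``right'' means clockwise. A maximal run of two or more particles is a \emph{cluster}, and a particle outside all clusters is \emph{free}. In a \emph{regular move} the following happen simultaneously:
\begin{itemize}
\item[(a)] every free particle hops one site to the right;
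\item[(b)] the rightmost particle of each cluster hops one site to the right with probability $p\in(0,1)$, independently of everything else.
\end{itemize}
This is the TASEP with holdback (TASEP-H) of Shneer and Stolyar \cite{SS}, who were motivated by wireless networks and by the slow-to-start traffic model of \cite{CFP}. States without clusters are called \emph{ideal}. For $\rho<1/2$ the system is eventually trapped in the ideal states, where its flux (hops per site per step) is $\rho$. To see whether this value is robust, \cite{SS} adds \emph{perturbations}, each of which moves a random particle to a random hole. \emph{I-perturbations} occur independently of the state, and \emph{A-perturbations} occur only in ideal states. The limit of the perturbed steady-state flux is called the \emph{typical flux}. Put
$$
h=\frac{p}{1+p},\qquad \phi^*=p(1-\rho),\qquad q=\frac NM=\frac{\rho}{1-\rho}.
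$$
The conditions $\rho>h$, $\rho>\phi^*$ and $q>p$ are equivalent.

The results of \cite{SS} concern the perturbation probability $\kappa=\lambda/n$ per step. (We use the numbering of the arXiv version.) For $\rho<h$ the typical flux is $\rho$ under both mechanisms (Theorems 9 and 17 there). For $\rho>h$ it is $\phi^*$ under A-perturbations (Theorem 12). Under I-perturbations, where many clusters can coexist, it is only stated, without proof, to be smaller than $\rho$ (Theorem 19). Three conjectures are made. They say that the typical flux is $\min(\rho,\phi^*)$ under I-perturbations (Conjecture 18), under both mechanisms at any subexponential rate (Conjecture 21), and in a \emph{zero-range model} where free particles fail to hop with a vanishing subexponential probability (Conjecture 22). We know of no earlier proof of any of them.

In the physics literature, the description of a jam size as a random walk goes back to Nagel and Paczuski \cite{NP}. Two-branch flux diagrams for slow-to-start automata are obtained by heuristic and mean-field methods in \cite{BSSS,DSS}. Ferrari and Rolla \cite{FR} prove condensation and scaling limits for the unperturbed slow-to-start model on the line. Closest to the third conjecture is the work of Jatuviriyapornchai and Grosskinsky \cite{JG}. They prove condensation for a continuous-time zero-range process with one jump rate that grows polynomially in the system size; its stationary weights have the same form as those in Section~\ref{sec-zrp}. No product form is known for A- or I-perturbations.

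\subsection{Condensation and two competing time scales}

Here is an informal picture for $p<q\le1$. A lone cluster releases particles according to tosses of a $p$-coin, and each released particle comes back to it $M-1$ steps later. So the cluster dissolves when $M-1$ consecutive tosses show $N-1$ heads. This takes a time of about
\begin{equation}\label{eq-L}
L_n=\frac{1}{(q-p)\,b_*},\qquad b_*=\binom{M-1}{N-1}p^{N-1}(1-p)^{M-N}.
\end{equation}
The ideal state left behind is locally random. A perturbation of it creates a long-lived cluster with probability about
\begin{equation}\label{eq-beta}
\beta=1-\Big(\frac{1-q}{1-p}\Big)^2 .
\end{equation}
The odds of seeing a cluster should therefore be $\beta\kappa L_n$ to one. For $h<\rho<1/2$, Stirling's formula shows that $L_n$ is of order $\sqrt n\,e^{nI(\rho)}$, where
$$
I(\rho)=(1-\rho)\,\psi(q)>0,\qquad \psi(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}.
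$$
This picture applies only when there is usually at most one cluster. The many-cluster regime needs different arguments.

\subsection{Main results and contributions}

We allow several perturbations per step, with any mean $\kappa=o(n)$. Flux counts regular hops only. In \cite{SS} it also counts the distance covered by relocated particles, which makes no difference when $\kappa\to0$; see Section~\ref{sec-total}.

\begin{itemize}
\item For \textbf{both A- and I-perturbations}, the flux is $\rho+o(1)$ if $\rho\le h$, and
$$
\phi^*+\frac{\rho-\phi^*}{1+\beta\kappa L_n}+o(1)
$$
if $\rho>h$, the fraction being read as zero when $\rho>1/2$ (Theorem~\ref{th-main}). This settles Conjectures 18 and 21 of \cite{SS}. It also covers the critical density and exponentially small rates, and it identifies exactly the rate at which the conjectured value stops being correct.

\item For the \textbf{zero-range model} the same formula holds with a different $\beta$ (Theorem~\ref{th-zrp}). This contains Conjecture 22 of \cite{SS}.

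\item For the \textbf{unperturbed model}, the lifetime of a long-lived cluster is asymptotically exponential with mean $L_n$ (Proposition~\ref{pr-life}). Exponential growth in $n$ was guessed in \cite{SS}.
\end{itemize}

Two new arguments handle the many-cluster regime. A Lyapunov function built from the height profile bounds the flux from below (Proposition~\ref{pr-lower}). A counting argument bounds it from above (Proposition~\ref{pr-upper}): if dense stretches of free particles were common, perturbations would destroy them much faster than they can be produced. From \cite{SS} we take the idea of using a ballot theorem to show that a new cluster survives. The waiting time \eqref{eq-L} for coin tossing comes from Arratia, Gordon and Waterman \cite{AGW}.

\subsection{Paper organization}

Section~\ref{sec-model} sets up the model. Section~\ref{sec-both} contains the estimates shared by both mechanisms, including the lower bound, and Section~\ref{sec-upper} contains the upper bound. Isolated perturbations are studied in Section~\ref{sec-rare}. The main theorem is stated and proved in Section~\ref{sec-main}, and the zero-range model is treated in Section~\ref{sec-zrp}. Section~\ref{sec-disc} is a discussion. Appendix~\ref{app} proves the coin-tossing estimate.

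\subsection{Basic notation}

We write $a^+=\max(a,0)$ and $b(i,j)=\binom ij p^j(1-p)^{i-j}$. A \emph{coin} is a Bernoulli($p$) variable. The symbol $\Rightarrow$ denotes convergence in distribution, and \emph{w.h.p.} means with probability tending to one. For random quantities, $o(\cdot)$ is meant in probability. Positive constants $c,C$ may change from line to line. They depend only on $p$, the limiting density and, where present, a fixed parameter $\delta$.

\section{Model}\label{sec-model}

\subsection{Basic model}

Let $\eta(y)\in\{0,1\}$ be the occupancy of site $y$. Number the holes clockwise modulo $M$, and let $x_i$ be the number of particles between holes $i-1$ and $i$. We call the cyclic sequence $x$ the \emph{word} of the state. Letters $x_i\ge2$ are the clusters. Letters $0$ and $1$ will be called \emph{tokens}. We always write $k$ for the number of clusters and $m$ for the number of ones, that is, of free particles. A regular move is
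$$
x_i'=x_i-d_i+d_{i-1},\qquad
d_i=\begin{cases}x_i,&x_i\le1,\\ \text{a fresh coin},&x_i\ge2.\end{cases}
$$

We give the letters identities. A token at position $i$ moves to $i+1$. A cluster at $i$ stays there and \emph{emits} to $i+1$ a new token, whose value is its coin. A token that arrives at a cluster is destroyed, and its value is added to the cluster. A cluster whose value after the move is $1$ \emph{dissolves} and is replaced by a new token. Regular moves create no clusters, and they just rotate an ideal word. Each cluster takes its coins from an infinite i.i.d.\ sequence of its own.

Put $W=M-1$. For coins $\xi_1,\xi_2,\ldots$ put $S_t=\xi_{t-W+1}+\dots+\xi_t$ for $t\ge W$, so that $\P\{S_t=N-1\}=b_*$. The next lemma is immediate from the description above.

\begin{lemma}\label{lem-one}
Suppose that at time $0$ there is exactly one cluster, with coins $\xi_1,\xi_2,\ldots$, and that there are no perturbations. If $t\ge W$ and the cluster exists at time $t-1$, then the word at time $t$ is $(N-S_t,\xi_t,\dots,\xi_{t-W+1})$. In that case the cluster dissolves at time $t$ if and only if $S_t=N-1$.
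\end{lemma}

\subsection{Perturbations}

A perturbation removes a uniformly chosen particle and inserts it in one of the resulting $M+1$ holes, again chosen uniformly. In the word, the removal replaces a letter $u+v+1$ by two letters $u,v$. The insertion then replaces a uniformly chosen adjacent pair $u',v'$ by $u'+v'+1$. The replaced letters are regarded as destroyed, and their replacements as new. A perturbation increases $k$ by at most $2$.

Step $t$ consists of a regular move followed by perturbations. These are controlled by i.i.d.\ nonnegative integers $K_t$ with mean $\kappa=\kappa_n>0$, independent of all other randomness.
\begin{itemize}
\item \emph{I-perturbations.} We apply $K_t$ perturbations in succession. We assume that $\kappa=o(n)$ and $\E K_t(K_t-1)\le\kappa^2$. This allows Bernoulli variables, as in \cite{SS}, and also binomial and Poisson ones.
\item \emph{A-perturbations.} Here $K_t\in\{0,1\}$. A perturbation is applied if $K_t=1$ and the state after the regular move is ideal.
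\end{itemize}

\subsection{Flux. Asymptotic regime}

``Steady state'' refers to any stationary distribution. The flux is
\begin{equation}\label{eq-flux}
\phi_n=\frac1n\,\E(m+pk)\le\rho,
\end{equation}
with the expectation taken in steady state. We write $\bar\kappa\le\kappa$ for the steady-state mean number of perturbations actually applied per step.

We keep $p$ fixed and let $n\to\infty$. The density $\rho=N/n$ may depend on $n$, provided it converges to a point of $(0,1)$. Hypotheses such as $\rho>h$ refer to this limit, while formulas use the actual values of $\rho$ and $q$.

\section{Estimates for both types of perturbations}\label{sec-both}

\subsection{The number of clusters}

The number of particles between the fronts of two consecutive clusters performs a symmetric random walk. Clusters therefore tend to coalesce, as in the model of \cite{FR}. A concave function of these numbers measures the effect.

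\begin{lemma}\label{lem-count}
(i) If $\epsilon>0$ and $\bar\kappa\le\epsilon n$, then in steady state $\E[k;\,k\ge2]\le Cn\epsilon^{1/3}$.

(ii) Without perturbations, from any state, the expected time until $k\le1$ is at most $Cn^2$.
\end{lemma}

\begin{proof}
Fix $R>0$ and let $f(y)=1-e^{-y/R}$. If the clusters are at positions $j_1,\dots,j_k$ in cyclic order, let $Y_a$ be the sum of the letters in the arc $(j_{a-1},j_a]$. For $k\ge1$ these sums add up to $N$. Put $V=\sum_a f(Y_a)$, with $V=0$ if $k=0$.

If $k\le1$, a regular move does not increase $V$. If $k\ge2$, it changes the sum over each arc by the difference $\xi-\xi'$ of two independent coins, and
$$
\E e^{-(\xi-\xi')/R}=1+2p(1-p)\big(\cosh(1/R)-1\big)\ge1+p(1-p)R^{-2}.
$$
Dissolutions then merge arcs, which cannot increase $V$ because $f$ is nonnegative and subadditive. So for $k\ge2$ the expected change of $V$ in a regular move is at most
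\begin{equation}\label{eq-Vdrift}
-p(1-p)R^{-2}\sum_a e^{-Y_a/R}\le-p(1-p)R^{-2}(k-N/R).
\end{equation}

On the ring, the arcs are delimited by the occurrences of the pattern $110$. Changing the occupancy of one site adds or deletes one particle and at most three occurrences. Each of these operations changes $V$ by at most $1$, so a perturbation increases $V$ by at most $8$. In steady state the expected change of $V$ over a step is zero. Hence
$$
\E[k;\,k\ge2]\le N/R+CR^2\epsilon n,
$$
and $R=\epsilon^{-1/3}$ gives (i).

For (ii) take $R=N$. Then $0\le V\le1$, and \eqref{eq-Vdrift} is at most $-p(1-p)N^{-2}$ while $k\ge2$. Optional stopping completes the proof.
\end{proof}

Call a state \emph{simple} if it has one cluster and, under a given coupling, its other $W$ letters coincide with a sequence of independent coins. By the law of large numbers, a simple state has $m=pM+o(n)$, and its fluid limit is the ``main equilibrium state'' of \cite{SS}.

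\begin{corollary}\label{cor-simple}
If $\bar\kappa=o(n^{-2})$, then in steady state the state is w.h.p.\ ideal or simple.
\end{corollary}

\begin{proof}
Run the stationary process. By Lemma~\ref{lem-count}(i), w.h.p.\ $k\le1$ at time $0$. Also, w.h.p.\ no perturbation is applied in the next $W$ steps. Apply Lemma~\ref{lem-one} with $t=W$.
\end{proof}

\subsection{A lower bound on the flux}

Informally, the maximum of the height profile of the particles falls at rate $\rho$ when it is attained among free particles, and at rate $\phi^*$ when it is attained at the front of a cluster. Perturbations flatten the profile on average. We apply these observations to a smoothed and localized maximum.

\begin{proposition}\label{pr-lower}
If $\epsilon>0$ and $\bar\kappa\le\epsilon n$, then $\phi_n\ge\min(\rho,\phi^*)-C\epsilon^{1/4}$.
\end{proposition}

\begin{proof}
Put $\phi_0=\min(\rho,\phi^*)$, $\gamma=\epsilon^{1/4}$ and $B=\gamma^{-2}$. We may assume that $\gamma\le(1-\rho)/8$. Extend $\eta$ periodically to $\bbZ$, and define the $n$-periodic function $G$ by
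$$
G(0)=0,\qquad G(z)-G(z-1)=\eta(z)-\rho.
$$
Let $z_i$, $i\in\bbZ$, be the locations of the holes. Put $w_z=0$ at particles, $w_{z_i}=1$ if $x_i\le1$, and $w_{z_i}=B$ if $x_i\ge2$. Define
$$
a_z=\exp\big(\gamma G(z)-4\gamma^2|z|\big),\qquad Z=\sum_{z\in\bbZ}w_za_z .
$$
Then $\log Z$ is a finite function of the state.

For $1\le j\le x_i$ we have $G(z_i-j)=G(z_i)+1-j(1-\rho)$, so $a_{z_i-j}\le a_{z_i}e^{\gamma-j\gamma(1-\rho)/2}$. The sum of these terms over $j$ is at most $Ca_{z_i}$ if $x_i\le1$, and at most $C\gamma^{-1}a_{z_i}\le CBa_{z_i}$ in any case. Therefore
\begin{equation}\label{eq-sum}
1=a_0\le\sum_z a_z\le CZ .
\end{equation}

\emph{A regular move.} We condition on the current state and use primes for the new one. Let $J$ be the indicator of a hop from site $0$ to site $1$. Then
$$
z_i'=z_i-d_i,\qquad G'(z_i')=G(z_i)-(1-\rho)d_i+J .
$$
If $x_i\le1$, this gives $z_i'=z_{i-1}+1$ and $G'(z_i')=G(z_{i-1})-\rho+J$, and the new weight is $1$. So hole $i$ contributes at most $e^{-\gamma\rho+4\gamma^2}a_{z_{i-1}}$ to $e^{-\gamma J}Z'$. If $x_i\ge2$, its expected contribution is at most
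$$
Be^{4\gamma^2}a_{z_i}\,\E e^{-\gamma(1-\rho)d_i}\le Be^{-\gamma\phi^*+5\gamma^2}a_{z_i}.
$$
Summing over $i$,
$$
\E\,e^{-\gamma J}Z'\le e^{-\gamma\phi_0+5\gamma^2}\Big(\sum_i a_{z_i}+B\sum_{i:\,x_i\ge2}a_{z_i}\Big)\le e^{-\gamma\phi_0+5\gamma^2}(1+1/B)\,Z .
$$
By Jensen's inequality,
\begin{equation}\label{eq-reg}
\E\log Z'-\log Z\le\gamma(\E J-\phi_0)+6\gamma^2 .
\end{equation}

\emph{One perturbation.} Now let primes refer to the state after a single perturbation, and put $\Delta_z=G'(z)-G(z)\in\{-1,0,1\}$. For $0\le z<n$, the particle is removed from $\{1,\dots,z\}$ with probability $u=(\rho z+G(z))/N$. It is inserted there with probability $((1-\rho)z-G(z)+u)/(M+1)$. Subtracting and using periodicity gives, for all $z\in\bbZ$,
$$
\E\Delta_z=-\frac{G(z)}{\rho(M+1)} .
$$
Also, $\Delta_z\ne0$ requires the removal or the insertion to take place in a given set of at most $|z|$ sites. Thus
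$$
\E\Delta_z^2\le\frac{|z|}{N}+\frac{|z|}{M+1}\le\frac{2|z|}{\rho(M+1)} .
$$
With $y_z=2\gamma^2|z|-\gamma G(z)$, it follows that $\E e^{\gamma\Delta_z}\le1+y_z/(\rho(M+1))$. Note that $a_z=e^{-y_z}e^{-2\gamma^2|z|}$. Treating the terms with $y_z\le B$ and with $y_z>B$ separately, we get
$$
\sum_z w_za_zy_z\le BZ+B^2e^{-B}\sum_z e^{-2\gamma^2|z|}\le BZ+CB^3e^{-B}\le CBZ,
$$
where the last step uses \eqref{eq-sum}. The weight $w_z$ depends on three sites only, so it changes with probability at most $C/n$. Using \eqref{eq-sum} again,
$$
\E Z'\le\sum_z w_za_z\,\E e^{\gamma\Delta_z}+\frac{CB}{n}\sum_z a_z\le\Big(1+\frac{CB}{n}\Big)Z .
$$
So from any state a perturbation increases $\log Z$ by at most $CB/n$ in expectation.

\emph{Steady state.} The expected change of $\log Z$ over a step is zero. Together with \eqref{eq-reg} this gives
$$
0\le\gamma(\E J-\phi_0)+6\gamma^2+CB\epsilon .
$$
Since $B\epsilon=\gamma^2$, we obtain $\E J\ge\phi_0-C\gamma$. The origin can be placed at any site, and $\phi_n$ is the average of $\E J$ over these choices.
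\end{proof}

\subsection{Seeding a cluster}

We use the following ballot theorem, restated for sums taken leftwards.

\begin{proposition}[{\cite[Proposition 8]{SS}}]\label{pr-ballot}
Let $(y_j)$ be a cyclic sequence of nonnegative numbers with average $\bar y<a$. Then at least a fraction $1-\bar y/a$ of the positions $j$ satisfy $y_j+y_{j-1}+\dots+y_{j-i+1}<ai$ for all $i\ge1$.
\end{proposition}

Fix $\theta\in(p,1)$. Call position $j$ of a cyclic $0$--$1$ word \emph{$\theta$-good} if $x_j+\dots+x_{j-i+1}>\theta i$ for all $i\ge1$. For a coin sequence, let $\mathcal G_\theta$ be the event that $\xi_1+\dots+\xi_i\le\theta i$ for all $i$. This event has positive probability, since $\theta>p$. The next lemma is the mechanism of \cite[Lemma 10]{SS}.

\begin{lemma}\label{lem-seed}
(i) If a fraction $u>\theta$ of the letters are ones, then at least a fraction $u-\theta$ of the positions are $\theta$-good.

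(ii) Let $j$ be $\theta$-good. Suppose that an insertion merges the token $x_j$ with its right neighbor, and that the tokens $x_{j-1},\dots,x_{j-r}$ arrive at the new letter in the next $r$ moves. Then the new letter is a cluster, and it survives these moves if its coins satisfy $\mathcal G_\theta$.
\end{lemma}

\begin{proof}
For (i), apply Proposition~\ref{pr-ballot} with $y_j=1-x_j$ and $a=1-\theta$. For (ii), the value of the new letter after $i$ moves, $0\le i\le r$, is at least $1+\theta(i+1)-(\xi_1+\dots+\xi_i)>1$.
\end{proof}

\subsection{Where tokens come from}

Any string of tokens can be cut into pieces, each emitted consecutively by one cluster. We keep track of the cuts with \emph{flags}. At time $0$ all tokens are flagged. Whenever a letter is created by a removal, an insertion or a dissolution, we flag that letter and its right neighbor, if they are tokens. A token keeps its flag until it is destroyed.

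Given $\delta>0$ and an integer $r\ge1$, a \emph{heavy run} is a set of $r$ tokens, emitted by one cluster in consecutive moves, of which more than $(p+\delta)r$ are ones.

\begin{lemma}\label{lem-flags}
(i) A perturbation creates at most $5$ flags, and a dissolution at most $2$. If $X$ perturbations are applied by time $T$, then at most $3M+9X$ tokens have been flagged by time $T$.

(ii) The expected number of heavy runs emitted by time $T$ is at most $MTe^{-2\delta^2r}$.

(iii) Suppose that at some time $j$ consecutive letters are tokens, and at least $(p+2\delta)j$ of them are ones. If this string contains $F$ flagged tokens and $H$ heavy runs, then $F+H+1\ge\delta j/r$.
\end{lemma}

\begin{proof}
(i) The first sentence follows from the rule. There are at most $M+2X$ dissolutions, so the total is at most $M+5X+2(M+2X)$.

(ii) At each step there are at most $M$ clusters. Apply Hoeffding's inequality to the next $r$ coins of each.

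(iii) We claim that every unflagged token $v$ was emitted by a cluster, and that its left neighbor is that cluster if $v$ was emitted in the latest move, and the next token emitted by that cluster otherwise. This holds when $v$ is emitted, unless the cluster dissolves in the same move, in which case $v$ is flagged. In a later regular move, the position vacated by $v$ is filled by its left neighbor if that is a token, and by the new emission of its left neighbor if that is a cluster. So the claim is preserved. Finally, a perturbation that replaces the left neighbor of $v$ either flags or destroys $v$.

Cut the string to the left of each flagged token. There are at most $F+1$ pieces. By the claim, each piece of length at least two consists of consecutive emissions of one cluster. Divide each piece into groups of $r$ tokens and a nonempty remainder of at most $r$ tokens. A group that is not a heavy run has at most $(p+\delta)r$ ones. Hence $(p+2\delta)j\le(p+\delta)j+r(F+1+H)$.
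\end{proof}

\section{I-perturbations model: an upper bound on the flux}\label{sec-upper}

Let $\epsilon=\kappa/n$. Informally, a dense stretch of $\ell$ tokens is hit by a perturbation at a rate of order $\epsilon\ell$, and the resulting cluster has a good chance of absorbing much of it. By Lemma~\ref{lem-flags}, the absorbed part carries at least about $\ell/\log(1/\epsilon)$ flags. But flags are produced at rate only $O(\epsilon\ell)$ per $\ell$ sites. So dense stretches must be rare.

\begin{proposition}\label{pr-upper}
Consider I-perturbations with $n^{-4}\le\kappa=o(n)$. In steady state, $\E(m-pM)^+=o(n)$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ with $p+4\delta<1$, and put
$$
\theta=p+2\delta,\qquad \ell=\lceil\epsilon^{-1/6}\rceil,\qquad r=\lceil\delta^{-2}\log(1/\epsilon)\rceil .
$$
Then $r=o(\ell)$, $\ell=o(n)$, $\ell\epsilon^{1/3}\to0$ and $\epsilon\ell^2\to0$.

\emph{Step 1: ripe blocks.} Starting from the first hole to the right of site $0$, cut the word into blocks of $\ell$ letters and a shorter remainder. If $y$ is the leftmost site described by a block, its \emph{window} is $\Lambda=[y-10\ell,y+10\ell]$. A block is \emph{ripe} if no cluster meets its window and it has at least $(p+4\delta)\ell$ ones. A ripe block consists of tokens and occupies at most $2\ell$ sites.

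The sites $y$ of different blocks are at least $\ell$ apart, and each immediately follows a hole. So a cluster meets at most $C$ windows. If $Q$ is the number of ripe blocks, then
\begin{equation}\label{eq-m}
m\le(p+4\delta)M+\ell Q+C\ell(k+1).
\end{equation}
By Lemma~\ref{lem-count}(i), the last term has expectation $o(n)$. Since $\delta$ is arbitrary, it remains to show that $\ell\,\E Q=o(n)$.

\emph{Step 2: ripe blocks get consumed.} Condition on the state at time $t$ and fix a ripe block. Say that it is \emph{consumed} if, for some $j>\delta\ell$, its leftmost $j$ tokens include at least $\theta j$ ones and are all destroyed by time $t+2\ell$. We show that for large $n$
\begin{equation}\label{eq-consumed}
\P\{\text{the block is consumed}\}\ge c\,\epsilon\ell^2 .
\end{equation}

Apply Lemma~\ref{lem-seed}(i) to the block, viewed as a cyclic word. It has at least $\delta\ell$ positions $j>\delta\ell$ that are $\theta$-good. Call a perturbation a \emph{seeding} if it removes a particle outside $\Lambda$ and merges one of these tokens with its right neighbor. Consider the event that
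\begin{itemize}
\item one of the perturbations in steps $t+1,\dots,t+\ell$ is a seeding;
\item no other perturbation in steps $t+1,\dots,t+2\ell$ removes or inserts a particle in $\Lambda$;
\item the coins of the seeded cluster satisfy $\mathcal G_\theta$.
\end{itemize}
In a regular move, the new occupancy of a site depends only on sites within distance two. So on this event nothing outside $\Lambda$ affects $[y-6\ell,y+6\ell]$ up to time $t+2\ell$. The block advances one site per step until the seeding, and then Lemma~\ref{lem-seed}(ii) shows that it is consumed.

To bound the probability of the event, let $X_1$ and $X$ be the numbers of perturbations in the first $\ell$ steps and in all $2\ell$ steps. Condition on all the variables $K_s$, and on a coin sequence reserved for the cluster seeded by the first perturbation that touches $\Lambda$. Given the past, each perturbation touches $\Lambda$ with probability at most $a=C\ell/n$. As long as none has done so, each of the first $X_1$ perturbations is a seeding with probability at least $\delta\ell/(2n)$. Summing over the index of the seeding gives the lower bound
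$$
\P(\mathcal G_\theta)\frac{\delta\ell}{2n}\,\E\big[X_1(1-a)^{X-1}\big]
\ge\frac{c\ell}{n}\big(\E X_1-a\,\E X(X-1)\big)
\ge\frac{c\ell}{n}\big(\kappa\ell-4a\kappa^2\ell^2\big).
$$
Since $a\kappa\ell=C\epsilon\ell^2\to0$, this proves \eqref{eq-consumed}.

\emph{Step 3: counting.} Run the stationary process up to a time $T$ divisible by $2\ell$. At each of the times $0,2\ell,\dots,T-2\ell$, and for each ripe block that is then consumed, select one string of tokens as in the definition. No token belongs to two selected strings, because strings selected at the same time lie in different blocks and are destroyed by the next selection time.

By Lemma~\ref{lem-flags}(iii), each selected string contains at least $\delta^2\ell/r-1\ge c\ell/r$ flagged tokens and heavy runs in total. Taking expectations, and using \eqref{eq-consumed} and Lemma~\ref{lem-flags}(i),(ii), we get
$$
\frac{T}{2\ell}\cdot\E Q\cdot c\,\epsilon\ell^2\cdot\frac{\ell}{r}\le3M+9\kappa T+MTe^{-2\delta^2r}\le3M+10\,\epsilon nT .
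$$
Letting $T\to\infty$ gives $\ell\,\E Q\le Cnr/\ell=o(n)$.
\end{proof}

\section{Isolated perturbations}\label{sec-rare}

Throughout this section $\rho>h$ and $N\le M$. Then $b_*$ is exponentially small in $n$, and $b_*L_n$ is bounded. For the unperturbed process, $\zeta$ denotes the first time at which the state is ideal.

For a cyclic $0$--$1$ word $x$, let $D_r(x)$ be the total variation distance between the law of $(x_{j+1},\dots,x_{j+r})$, with $j$ uniform, and the law of $r$ independent Bernoulli($q$) variables. Put $D(x)=\sum_{r\ge1}2^{-r}D_r(x)$. A sequence of words, indexed by $n$, is \emph{generic} if $D(x)=o(1)$. Genericity is preserved when a bounded number of letters are changed, inserted or deleted. A uniformly random arrangement of $N-1$ ones in $W$ places is generic, by Chebyshev's inequality applied to the frequency of each pattern.

\subsection{Lifetime of a cluster}

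The following is a form of the Erd\H os--R\'enyi law in distribution \cite{AGW}. For completeness, Appendix~\ref{app} gives a proof along the same lines.

\begin{proposition}\label{pr-scan}
Let $\sigma=\min\{t\ge W:S_t\ge N-1\}$. Then $\sigma/L_n\Rightarrow\mathrm{Exp}(1)$.
\end{proposition}

\begin{proposition}\label{pr-life}
Run the unperturbed process from arbitrary initial states. There is a copy of $\sigma$, independent of the history up to time $n^3$, such that w.h.p.\ either $\zeta\le n^3$, or $\zeta=n^3+\sigma$ and the word at time $\zeta$ is generic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-count}(ii), w.h.p.\ $k\le1$ at time $n^3-W$. On this event Lemma~\ref{lem-one} bounds the probability of $n^3<\zeta\le n^3+W$ by $Wb_*=o(1)$. If there is exactly one cluster at time $n^3$, define $\sigma$ from its subsequent coins; otherwise use independent coins. If that cluster still exists at time $n^3+W$, then Lemma~\ref{lem-one} gives $\zeta=n^3+\sigma$ and $S_\sigma=N-1$, and the final word is $(1,\xi_\sigma,\dots,\xi_{\sigma-W+1})$.

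Fix $A,\delta>0$. By a union bound, the probability that $\sigma\le AL_n$, $S_\sigma=N-1$ and this word has $D>\delta$ is at most
$$
AL_nb_*\;\P\{D(1,\xi_W,\dots,\xi_1)>\delta\mid S_W=N-1\}=o(1).
$$
Since $\sigma/L_n$ is tight, the final word is generic.
\end{proof}

\subsection{The effect of one perturbation}

One perturbation is very unlikely to destroy an established cluster. Applied to an ideal state, it has a positive chance of creating one.

\begin{lemma}\label{lem-robust}
Suppose that there is one cluster at time $0$, that at most one perturbation is applied in step $W$, and that none is applied in any other step. Uniformly in the initial state, the probability that the cluster survives the first $W$ regular moves and the state at time $W+n^3$ is ideal tends to zero.
\end{lemma}

\begin{proof}
If the cluster survives $W$ moves, all initial tokens have been absorbed and no flag remains. After the perturbation there are at most three clusters. So at most $5+3\cdot2=11$ flags appear later. An ideal word is a string of $M$ tokens with $qM$ ones. Apply Lemma~\ref{lem-flags} with $\delta=(q-p)/2$ and $r=\lfloor\sqrt n\rfloor$. By (iii), for large $n$ this string contains a heavy run. By (ii), a heavy run is emitted by time $W+n^3$ with probability $o(1)$.
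\end{proof}

\begin{lemma}\label{lem-nucl}
Apply one perturbation to an ideal state at time $0$, and then run the unperturbed process.

(i) For large $n$, $\P\{\zeta>n^6\}\ge c$, uniformly in the ideal state.

(ii) If the initial word is generic, then $\P\{\zeta>n^3\}=\beta+o(1)$, and on the event $\{\zeta\le n^3\}$ the word at time $\zeta$ is generic.
\end{lemma}

\begin{proof}
After the removal we have a cyclic $0$--$1$ word $x$ of length $M+1$, with a fraction $q+o(1)$ of ones. The insertion merges $x_j$ and $x_{j+1}$, where $j$ is uniform. At times $t\le\min(\zeta,W)$ the value of the new letter is
\begin{equation}\label{eq-walk}
1+x_{j+1}+x_j+x_{j-1}+\dots+x_{j-t}-(\xi_1+\dots+\xi_t).
\end{equation}
By Lemma~\ref{lem-one}, $\P\{W<\zeta\le n^6\}\le n^6b_*=o(1)$. Part (i) now follows from Lemma~\ref{lem-seed}, with a fixed $\theta$ strictly between $p$ and $\lim q$.

In (ii) the word $x$ is generic, and we write $q$ for its limit. On bounded time intervals, \eqref{eq-walk} converges in law to a random walk started from $1+\mathrm{Bin}(2,q)$. This walk steps up with probability $q(1-p)$ and down with probability $p(1-q)$. By the gambler's ruin formula, the probability that it ever visits $1$ is
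$$
\Big(1-q+q\cdot\frac{p(1-q)}{q(1-p)}\Big)^2=\Big(\frac{1-q}{1-p}\Big)^2=1-\beta .
$$
So both assertions of (ii) follow from
\begin{equation}\label{eq-tight}
\lim_{t_0\to\infty}\ \limsup_{n\to\infty}\ \P\{t_0<\zeta\le W\}=0 .
\end{equation}
For the second assertion, note that if $\zeta\le t_0$, the final word differs from a rotation of the initial one by a bounded number of edits.

To prove \eqref{eq-tight}, fix an integer $r$. Put $a=(q-p)/2$ and
$$
y_i=\Big(q-\frac{x_i+\dots+x_{i-r+1}}{r}\Big)^+ .
$$
By genericity, the average of the $y_i$ is at most $r^{-1/2}+o(1)$. By Proposition~\ref{pr-ballot}, except with probability at most $r^{-1/2}/a+o(1)$, we have $y_j+\dots+y_{j-t+1}<at$ for all $t\ge1$. This implies $x_j+\dots+x_{j-t}\ge(q-a)t-r$. By \eqref{eq-walk}, the event $\zeta=t\le W$ then requires
$$
\xi_1+\dots+\xi_t\ge(p+a)t-r .
$$
The probability that this happens for some $t>t_0$ tends to zero as $t_0\to\infty$. Letting $r\to\infty$ gives \eqref{eq-tight}.
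\end{proof}

\section{A- and I-perturbations: Main result}\label{sec-main}

For $\rho>h$ put $s_n=\beta\kappa L_n$ if $N\le M$, with $L_n$ and $\beta$ given by \eqref{eq-L} and \eqref{eq-beta}. Put $s_n=\infty$ if $N>M$. Let $\tau_n=(N-m)/n$ be the fraction of sites covered by clusters.

\begin{theorem}\label{th-main}
Consider the steady state under A-perturbations with any $0<\kappa\le1$, or under I-perturbations with any $0<\kappa=o(n)$.

(i) If $\rho\le h$, then $\phi_n=\rho+o(1)$ and $\E\tau_n\to0$.

(ii) If $\rho>h$, then
\begin{equation}\label{eq-ideal}
\P\{\text{the state is ideal}\}=\frac1{1+s_n}+o(1),
\end{equation}
and w.h.p.\ either the state is ideal or $\tau_n=\rho-\phi^*+o(1)$. Consequently,
\begin{equation}\label{eq-main}
\phi_n=\phi^*+\frac{\rho-\phi^*}{1+s_n}+o(1).
\end{equation}

(iii) If $\rho>h$, then under A-perturbations, and under I-perturbations with $\kappa=o(n^{-2})$, the state is w.h.p.\ ideal or simple.
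\end{theorem}

\begin{proof}
By Lemma~\ref{lem-count}(i), $\E k=o(n)$. So \eqref{eq-flux} gives $\phi_n=\rho-\E\tau_n+o(1)$. Part (i) now follows from Proposition~\ref{pr-lower}, and \eqref{eq-main} follows from the other two assertions of (ii). From now on $\rho>h$.

Under A-perturbations we have
\begin{equation}\label{eq-Arate}
\kappa\,\P\{\text{the state is ideal}\}\le\bar\kappa\le Cn^{-6}.
\end{equation}
The first inequality holds because an ideal state stays ideal under a regular move. For the second, if $N>M$ there are no ideal states and $\bar\kappa=0$. If $N\le M$, then by Lemma~\ref{lem-nucl}(i) each perturbation is followed, with conditional probability at least $c$, by $n^6$ steps without perturbations. Part (iii) follows from Corollary~\ref{cor-simple}.

For (ii), by passing to subsequences we may assume that one of the following cases holds for all $n$.

\emph{Case 1: I-perturbations, $\kappa\ge n^{-4}$.} Here $s_n\to\infty$. Proposition~\ref{pr-lower} gives $\E m\ge pM-o(n)$, and Proposition~\ref{pr-upper} gives $\E(m-pM)^+=o(n)$. Hence $\E|m-pM|=o(n)$, that is, $\tau_n=\rho-\phi^*+o(1)$. In particular, the state is w.h.p.\ not ideal.

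In the remaining cases (iii) applies, so only \eqref{eq-ideal} needs proof. It is trivial if $N>M$, so let $N\le M$.

\emph{Case 2: A-perturbations, $\kappa\ge n^{-4}$.} Again $s_n\to\infty$, and \eqref{eq-ideal} follows from \eqref{eq-Arate}.

\emph{Case 3: either mechanism, $\kappa<n^{-4}$.} Put $U=\min(L_n,1/\kappa)$, so that $U\ge n^4$ for large $n$. We may assume that $U/L_n\to\mu$ and $\kappa U\to\nu$, where $\max(\mu,\nu)=1$. We write $\beta$ also for its limit, which is positive. Fix $A>0$ and run the stationary process on $[0,AU]$.

Call $t$ an \emph{alarm} if $K_t\ge1$. Let $t_1<t_2<\cdots$ be the alarms, and put $t_0=0$. We have $\P\{K_t\ge2\}\le\kappa^2/2$ and $\kappa-\kappa^2\le\P\{K_t=1\}\le\kappa$. So the points $t_i/U$ converge to a Poisson process of rate $\nu$. Also, w.h.p.\ all alarms in $[0,AU]$ have $K_{t_i}=1$ and $t_i-t_{i-1}>2n^3$. Condition on such a sequence of alarms, and call the interval $[t_i,t_{i+1})$ \emph{active} if the state at time $t_i+n^3$ is not ideal. Given the past, the following statements hold up to probabilities $o(1)$.
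\begin{itemize}
\item[(a)] In an active interval the state becomes ideal at time $t_i+n^3+\sigma_i$, unless the next alarm comes first. Here $\sigma_i$ is independent of the past, and $\sigma_i/U$ is asymptotically exponential with rate $\mu$ (infinite if $\mu=0$). An ideal state reached in this way is generic. These are Propositions~\ref{pr-scan} and~\ref{pr-life}.
\item[(b)] An alarm that finds a non-ideal state starts an active interval. Indeed, by Lemma~\ref{lem-count}(ii) there was only one cluster $W$ steps before the alarm, so Lemma~\ref{lem-robust} applies.
\item[(c)] An alarm that finds an ideal state starts an active interval with probability at least $c$. If that state is generic, the probability is $\beta$, and an inactive interval ends in a generic ideal state. This is Lemma~\ref{lem-nucl}.
\end{itemize}
The number of intervals is tight. So the errors add up to $o(1)$, and the first $n^3$ steps of all the intervals make up a vanishing fraction of $[0,AU]$.

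Suppose that $\nu>0$. By (c), the scaled starting time of the first active interval is asymptotically dominated by an exponential variable of rate $c\nu$. By induction over the intervals, every ideal state found by a later alarm is generic. From then on, by (a)--(c) and the memoryless property, the scaled process is in the limit a two-state Markov chain. It jumps from ``non-ideal'' to ``ideal'' at rate $\mu$, and back at rate $\beta\nu$. Therefore the expected fraction of $[0,AU]$ spent in ideal states is
$$
\frac{\mu}{\mu+\beta\nu}+O(1/A)+o(1),
$$
where the implied constant may depend on $\mu$ and $\nu$. If $\nu=0$, then $\mu=1$ and w.h.p.\ there are no alarms, so (a) gives the same formula.

By stationarity, this expected fraction is the probability of an ideal state. Let $n\to\infty$ and then $A\to\infty$. Since $\mu/(\mu+\beta\nu)=\lim 1/(1+s_n)$, we obtain \eqref{eq-ideal}.
\end{proof}

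\begin{corollary}\label{cor-threshold}
Let $h<\rho<1/2$. Under either mechanism, $\phi_n=\phi^*+o(1)$ if and only if $\kappa\sqrt n\,e^{nI(\rho)}\to\infty$, and $\phi_n=\rho+o(1)$ if and only if $\kappa\sqrt n\,e^{nI(\rho)}\to0$. The first alternative holds for $\kappa=\lambda/n$ and for every $\kappa=e^{-o(n)}$.
\end{corollary}

\section{The zero-range model}\label{sec-zrp}

In this model there are no relocations. Instead, a free particle hops with probability $\pi=\pi_n<1$, so the flux is $\phi_n=\E(\pi m+pk)/n$. By \cite{Evans} (see also \cite[Section 5]{SS}), the stationary probability of a word $x$ is proportional to $\prod_i g(x_i)$, where
$$
g(0)=1,\qquad g(1)=\frac1\pi,\qquad g(j)=\frac{1-\pi}{\pi p}\Big(\frac{1-p}{p}\Big)^{j-2},\quad j\ge2 .
$$
We expand these weights in the number of clusters, as in the proof of \cite[Theorem 3]{JG}.

\begin{theorem}\label{th-zrp}
Let $\pi\to1$ at any speed. If $\rho\le h$, then $\phi_n=\rho+o(1)$. If $\rho>h$, then \eqref{eq-ideal} and \eqref{eq-main} hold with
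$$
s_n=\frac{q-p}{1-p}\,N(1-\pi)\,L_n\quad\text{if }N\le M,\qquad s_n=\infty\quad\text{if }N>M .
$$
\end{theorem}

\begin{proof}
Multiplying $g(j)$ by $(1-p)(p/(1-p))^j$ does not change the distribution. The weight of a letter becomes $1-p$ for a zero, $p/\pi$ for a one, and
$$
\omega=\frac{(1-\pi)p}{\pi(1-p)}\to0
$$
for a cluster of any size. Let $Z_k$ be the total weight of the words with $k$ clusters. Then $Z_0=\pi^{-N}b(M,N)$, and for $k\ge1$
\begin{equation}\label{eq-Zk}
Z_k=\binom Mk\omega^k\sum_{m=0}^{\min(M-k,\,N-2k)}\binom{N-m-k-1}{k-1}\pi^{-m}\,b(M-k,m).
\end{equation}

There are at most $2^n$ words. So for fixed $\delta>0$ and large $n$ we have $\sum_{k\ge\delta n}Z_k\le2^n\omega^{\delta n}$, while $Z_1\ge\omega(1-p)^M$. Hence w.h.p.\ $k\le\delta_nn$, for some sequence $\delta_n\to0$.

Uniformly over $1\le k\le\delta_nn$, the $m$th term of the sum in \eqref{eq-Zk} equals $\exp(-M\psi(m/M)+o(n))$. The range of $m/M$ is $[0,\min(q,1)]$, up to $o(1)$. The function $\psi$ is continuous and strictly convex, with its minimum at $p$. So w.h.p.\ either $k=0$ or $m=\min(p,q)M+o(n)$. This proves the theorem if $\rho\le h$ or $N>M$. In the remaining case it reduces the theorem to \eqref{eq-ideal}.

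So let $\rho>h$ and $N\le M$. Since $b_*=b(M,N)\,q/p$, we have $s_n=\pi M\omega/b(M,N)$. By the law of large numbers, $Z_1\ge(1-o(1))M\omega$. If $1-\pi\ge n^{-3}$, then $s_n$ is exponentially large and $\pi^N=e^{-o(n)}$. Hence $Z_1/Z_0\to\infty$, and \eqref{eq-ideal} holds. If $1-\pi<n^{-3}$, then $\pi^N\to1$, $Z_1\sim M\omega$, and
$$
\sum_{k\ge2}Z_k\le\pi^{-N}\sum_{k\ge2}(M\omega)^kN^{k-1}=o(M\omega).
$$
Thus $\sum_{k\ge1}Z_k/Z_0\sim s_n$, which again gives \eqref{eq-ideal}.
\end{proof}

\section{Discussion and further questions}\label{sec-disc}

\subsection{Counting the relocation distance}\label{sec-total}

In any state, the clockwise distances from particles to holes add up to $N\binom n2-n\binom N2=nNM/2$. A perturbation therefore carries its particle a mean distance $nM/(2(M+1))$, and the flux as defined in \cite{SS} equals
$$
\phi_n+\frac{M}{2(M+1)}\,\bar\kappa .
$$
So Conjecture 18 of \cite{SS} holds as stated, and so does Conjecture 21 whenever the perturbation probability per step tends to zero. The wording of Conjecture 21 also allows a probability $\kappa$ that does not tend to zero. For I-perturbations it then needs the correction $\kappa/2$, and Theorem~\ref{th-main} shows that no other correction is needed.

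\subsection{The shape of the condensate}

For I-perturbations at rates that are not $o(n^{-2})$, Theorem~\ref{th-main} gives the total length of the clusters but not their arrangement. In particular, we do not claim that for $\kappa=\lambda/n$ they form a single macroscopic interval. At that rate Lemma~\ref{lem-count} bounds their expected number by $Cn^{1/3}$. We leave open whether this order is exact, and what the limiting density profile is.

\appendix
\section{Proof of Proposition~\ref{pr-scan}}\label{app}

We use the classical ballot theorem \cite{Tak}: if $X_1,\dots,X_W$ are exchangeable integer random variables not exceeding $1$, then all their partial sums are positive with probability $\E(X_1+\dots+X_W)^+/W$.

For $t\ge2W$, let $E_t$ be the event that $S_t=N-1$ and $S_{t-i}<N-1$ for $1\le i\le W$. Given $S_t=N-1$, the differences $\xi_{t-i}-\xi_{t-W-i}$, $0\le i<W$, are exchangeable. Their partial sums are $S_t-S_{t-1},\dots,S_t-S_{t-W}$. Since $S_{t-W}$ is independent of $S_t$,
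$$
\P(E_t)=b_*\,\frac{\E(N-1-S_{t-W})^+}{W}\sim(q-p)\,b_*=\frac1{L_n}.
$$
For $0<|t-s|\le W$ the events $E_s$ and $E_t$ are disjoint, and for $|t-s|>W$ we have $\P(E_s\cap E_t)\le b_*^2$. Also $\P\{S_t\ge N-1\}\le Cb_*$, because the ratios $b(W,j+1)/b(W,j)$ for $j\ge N-1$ are at most a constant smaller than $1$.

Consider a stretch of $n^2$ consecutive times, and let $\alpha$ be the probability that $S_t\ge N-1$ at one of them. The first such time either is among the first $W$ times of the stretch or satisfies $E_t$. This observation and Bonferroni's inequality give
$$
(n^2-W)\,\P(E_{2W})-n^4b_*^2\le\alpha\le n^2\,\P(E_{2W})+CWb_* ,
$$
so $\alpha\sim n^2/L_n$.

Divide the times $t\ge W$ into such stretches, separated by gaps of length $W$. Different stretches involve disjoint sets of coins. For fixed $A>0$, the probability that $S_t\ge N-1$ in some gap before time $AL_n$ is at most $C(AL_n/n^2+1)Wb_*=o(1)$. Therefore
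$$
\P\{\sigma>AL_n\}=(1-\alpha)^{(1+o(1))AL_n/n^2}+o(1)\to e^{-A}. \qquad\Box
$$

\end{document}
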